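\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[A short proof of propagation of chaos]{A short proof of propagation of chaos for the Keller-Segel equation over bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fetecau, Huang and Sun on propagation of chaos for the parabolic-elliptic Keller-Segel equation in a bounded convex domain with the no-flux condition. Each particle is weighted by the Girsanov density that turns its drift into the mean-field drift. The weighted particles are uncorrelated, and a linear Gronwall inequality keeps the weights close to one. The proof uses no regularized limit equation and no coupling of trajectories, and it allows algebraic as well as logarithmic cut-offs.
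\end{abstract}
\maketitle

\section{Introduction}

Many cells move towards a chemical that they themselves secrete. This form of \textit{chemotaxis} gathers a population together, while random motion spreads it out. The Keller-Segel (KS) equation \cite{KS} models the two effects. For cells confined to a bounded convex domain $D\subset\R^d$, $d\ge2$, its parabolic-elliptic version reads
\begin{equation}\label{PDE}
\begin{cases}
\partial_t\rho_t=\nu\Delta\rho_t-\nabla\cdot(\rho_t\,F\ast\rho_t)\,, & x\in D\,,\quad t>0\,,\\[2pt]
(\nu\nabla\rho_t-\rho_t\,F\ast\rho_t)\cdot n=0\,, & x\in\partial D\,,
\end{cases}
\qquad F(x)=-\frac{C_*x}{|x|^d}\,,
\end{equation}
with a given initial density $\rho_0$. Here $\nu>0$, $C_*=\Gamma(d/2)/(2\pi^{d/2})$, $n$ is the outward normal, and $\rho_t$ is extended by zero outside $D$. On the microscopic level one considers $N$ Brownian particles, reflected at $\partial D$, which attract each other through the force $F$ smoothed at a scale $\eps$. \textit{Propagation of chaos} means that their empirical measure approaches $\rho_t$ as $N\to\infty$ and $\eps\to0$.

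Most of the literature concerns domains without boundary. We refer to \cite{FJ,BJW} for the planar system without cut-off, and to \cite{LY,CP} for couplings of trajectories when there is a cut-off. Olivera, Richard and Toma\v{s}evi\'c \cite{ORT} reach algebraic cut-offs in every dimension by estimating the mild equation of the mollified empirical measure; see \cite{CRT,HYCZ} for recent developments. That method needs gradient bounds for the heat semigroup, a commutator estimate and bounds on stochastic convolutions. It also uses that mollification commutes with the heat flow, which fails in a domain.

Reflected mean-field systems with bounded forces were treated by Sznitman \cite{Sz} and by Choi and Salem \cite{CS}. The result for \eqref{PDE} is due to Fetecau, Huang and Sun \cite[Theorem 2.9]{FHS}. They first solve a regularized KS equation with bounds uniform in $\eps$. They then compare the regularized and the singular nonlinear processes, by a quasi-log-Lipschitz estimate and a logarithmic Gronwall lemma. Finally they couple the particles to the regularized process and apply the sampling bounds of \cite{FG}. The coupling costs a factor $\exp(C\eps^{-d})$, which leads to the cut-off $\eps\sim\log^{-1/d}N$.

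The aim of this paper is to prove their theorem without any of these steps. We attach to the $i$-th particle the Girsanov density $Z^i$ that changes its drift, and no other, into $F\ast\rho_t$. Three observations then form a loop.
\begin{enumerate}
\item The weighted particles are exactly uncorrelated, so the \emph{weighted} empirical measure is close to $\rho_t$.
\item By H\"older's inequality, the error in the drift is then controlled by the distance of the weights from $1$.
\item By It\^o's formula, the growth of that distance is controlled by the error in the drift.
\end{enumerate}
The constants in (2) and (3) do not depend on $\eps$, so the ordinary Gronwall inequality closes the loop. No modulus of continuity of either drift is used.

The tools have a history. Girsanov's theorem is used to prove propagation of chaos in \cite{La,Ja}. Changing the drift of only a few particles is the partial Girsanov transform of Jabir, Talay and Toma\v{s}evi\'c \cite{JTT}, which provides a priori bounds in \cite{To,HRZ,CRT}. Empirical measures with likelihood weights are familiar from filtering and importance sampling \cite{KX,RST}. Measuring the error after mollification goes back to Oelschl\"ager \cite{Oe}, and stopping it at a threshold is common in this subject (see for example \cite{CP,HYCZ}). Our contribution is the loop (1)--(3), of which we know no earlier use.

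Section~\ref{sec:settings} describes the particle system and states the results. Section~\ref{sec:prelim} contains elementary bounds on the force and the classical facts that we quote. Section~\ref{sec:linear} identifies $\rho_t$ with the law of a reflected diffusion. The main argument is in Section~\ref{sec:chaos}.

\section{Settings and main results}\label{sec:settings}

Throughout, $D$ is a bounded convex domain with $C^1$ boundary, $\rho_0\in L^\infty(D)$ is a probability density, and $\sigma=\sqrt{2\nu}$. Fix a smooth probability density $J$ supported in the unit ball. For $0<\eps\le1$ put $J_\eps(x)=\eps^{-d}J(x/\eps)$ and $F_\eps=J_\eps\ast F$. The particles $X^1,\dots,X^N$ take values in $\overline D$ and solve
\begin{equation}\label{particle}
\begin{cases}
\displaystyle X^i_t=X^i_0+\frac1{N-1}\sum_{j\ne i}\int_0^tF_\eps(X^i_s-X^j_s)\dd s+\sigma B^i_t-R^i_t\,,\\[6pt]
\displaystyle R^i_t=\int_0^tn(X^i_s)\dd|R^i|_s\,,\qquad |R^i|_t=\int_0^t\one_{\partial D}(X^i_s)\dd|R^i|_s\,.
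\end{cases}
\end{equation}
Here $(B^1,\dots,B^N)$ is a Brownian motion in $\R^{dN}$ on $(\Omega,\cF,(\cF_t),\PP)$, the $X_0^i$ are i.i.d.\ with density $\rho_0$, and $|R^i|$ is the total variation of $R^i$. Our results hold for any weak solution of \eqref{particle}. Its empirical measure is $\mu_t=\frac1N\sum_i\delta_{X^i_t}$. We write $m(f)$ for the integral of $f$ against a measure or density $m$, and we measure errors in the Wasserstein distance
\[
W_2(m,m')=\inf\big\{(\EE|X-X'|^2)^{1/2}:\ X\sim m,\ X'\sim m'\big\}\,.
\]

Let $(\phi_k)_{k\ge0}\subset H^1(D)$ be an orthonormal basis of $L^2(D)$ consisting of eigenfunctions of the Neumann Laplacian, with $-\Delta\phi_k=\lambda_k\phi_k$ and $0=\lambda_0<\lambda_1\le\cdots$.

\begin{definition}\label{weak}\textbf{(Weak solutions)}
A family of probability densities $(\rho_t)_{0\le t\le T}$, bounded and measurable on $[0,T]\times D$, is a weak solution to \eqref{PDE} if for every $t\in[0,T]$ and every $\phi=\phi_k$,
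\begin{equation}\label{weakform}
\rho_t(\phi)=\rho_0(\phi)+\int_0^t\rho_s\big(\nu\Delta\phi+b_s\cdot\nabla\phi\big)\dd s\,,\qquad b_s:=F\ast\rho_s\,.
\end{equation}
\end{definition}

\begin{rmk}
In \cite[Definition 2.2]{FHS} the test functions are all $\phi\in C^\infty(\overline D)$ with $\nabla\phi\cdot n=0$. When $\partial D$ is smooth these include the $\phi_k$, so every weak solution in that sense satisfies Definition~\ref{weak}. When $\partial D$ is only $C^1$, that class can be too small to express the boundary condition and must be replaced. For instance, suppose that $d=2$ and no arc of $\partial D$ is $C^\infty$. Then $\nabla\phi=0$ on $\partial D$, since otherwise some arc would be an integral curve of $\nabla\phi$. Thus $\phi$ is constant on $\partial D$ and detects only the total flux. On every $C^1$ convex domain, Definition~\ref{weak} covers bounded variational solutions (tested against $H^1(D)$). By \eqref{mild} below, it also covers the solution constructed in \cite[Theorem 2.3]{FHS}, which is the density of a reflected diffusion with drift $b$.
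\end{rmk}

\begin{thm}\label{main}\textbf{(Propagation of chaos)}
Fix an even integer $p>2d$. Let $\rho$ be a weak solution to \eqref{PDE} on $[0,T]$, and let $M\ge\sup_{t\le T}\norm{\rho_t}_{L^p(D)}$. There is a constant $C$, depending only on $M,D,T,\nu,J,p$, such that for all $N\ge2$ and $0<\eps\le1$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\EE\big[W_2(\mu_t,\rho_t)\big]\le C\sqrt\kappa\,,\qquad \kappa:=\eps^{1-d/p}+\frac{\eps^{-d}}{\sqrt N}\,.
\end{equation}
Moreover, there is $c=c(D,\nu,p)>0$ such that one may take $M=2\norm{\rho_0}_{L^\infty}^{1-1/p}$ whenever $T\le T_0:=c\norm{\rho_0}_{L^\infty}^{-2}$.
\end{thm}

The theorem of Fetecau, Huang and Sun is the case of a logarithmic cut-off. Let $\omega(r)=r(1-\log r)$ for $0<r<1$.

\begin{cor}[{\cite[Theorem 2.9]{FHS}}]\label{cor}
Let $\rho$ be a weak solution to \eqref{PDE} on $[0,T]$, and let $\eps=A\log^{-1/d}N$ for any fixed $A>0$. There are $C_1,C_2,N_0>0$ such that
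\[
\sup_{t\in[0,T]}\EE\big[W_2(\mu_t,\rho_t)\big]\le C_1\big[\omega(\log^{-1/d}N)\big]^{\exp(-C_2T)}\qquad\text{for all }N\ge N_0\,.
\]
Apart from the fixed $\nu,J,A$, the constants depend only on $\norm{\rho_0}_{L^\infty},D,T$ if $T\le T_0$, and only on $M,D,T$ in general.
\end{cor}

\begin{proof}
Take $p=4d$. For $N\ge N_0(A,d)$ we have $\log N>1$, $\eps\le1$ and $\kappa\le2\eps^{3/4}$. Since $r\le\omega(r)$, the claim follows from \eqref{rate} with $C_2=T^{-1}\log(8/3)$.
\end{proof}

\begin{rmk}
The time $T$ in \cite{FHS} is a local existence time of the same form as $T_0$, chosen there so that the solution stays below $2\norm{\rho_0}_{L^\infty}$. Theorem~\ref{main} also applies on any longer interval on which $\rho$ is bounded. In addition, it gives an algebraic rate for $\eps=N^{-\alpha}$ with $0<\alpha<\frac1{2d}$. In the whole space the wider range $\alpha<\frac1{2(d-1)}$ is known \cite{ORT}.
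\end{rmk}

\section{Preliminaries}\label{sec:prelim}

From now on $C$ denotes a constant with the dependence allowed in Theorem~\ref{main}; in particular it is independent of $N$ and $\eps$. We write $\norm{\cdot}_r$ for the norm of $L^r(\R^d)$, and we put $p'=p/(p-1)$ and $D_1=\{x:\operatorname{dist}(x,D)\le1\}$. The next lemma is all that we need about the force.

\begin{lem}\label{kernel}
If $f$ vanishes outside $D_1$, then
\[
\sup_{\overline D}|F\ast f|\le C\norm f_{p/2}\,,\qquad
\sup_{\overline D}|(F_\eps-F)\ast f|\le C\eps^{1-d/p}\norm f_p\,,\qquad
\norm{F_\eps}_\infty\le C\eps^{1-d}\,.
\]
The first constant depends only on $D$ and $p$. In particular, $b$ is bounded on $[0,T]\times\overline D$.
\end{lem}

\begin{proof}
We have $F\in L^r_{\rm loc}$ for $r<d/(d-1)$. Since $p/2>d$, the first bound is H\"older's inequality. By homogeneity $F_\eps(x)=\eps^{1-d}F_1(x/\eps)$, and $F_1$ is bounded, which gives the third. The difference $F_1-F$ is $O(|x|^{1-d})$ near $0$ and, by the mean value theorem, $O(|x|^{-d})$ at infinity. Hence it lies in $L^{p'}(\R^d)$, and $\norm{F_\eps-F}_{p'}=\eps^{1-d/p}\norm{F_1-F}_{p'}$ gives the second.
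\end{proof}

Besides It\^o calculus we quote three classical facts, none of which involves an interaction. Brownian motions are always relative to the ambient filtration, and so are independent of the initial data.

\smallskip
\noindent\textbf{(G)} (Girsanov.) If $B$ is a Brownian motion and $h$ is bounded and progressively measurable, then $L_t=\exp\big(\int_0^th\cdot{\rm d}B-\frac12\int_0^t|h|^2\dd s\big)$ is a martingale. Under the probability $L_T\PP$, the process $B_t-\int_0^th\dd s$ is a Brownian motion on $[0,T]$.

\smallskip
\noindent\textbf{(S)} (Tanaka \cite{Ta}.) For each continuous path $w$ with $w_0\in\overline D$, there is exactly one continuous path $x=w-R$ in $\overline D$ with $R$ as in the second line of \eqref{particle}. The Skorokhod map $\mathcal S:w\mapsto x$ is continuous and non-anticipating.

\smallskip
\noindent\textbf{(H)} (Bass and Hsu \cite{BH1,BH2}; see also \cite[Section 3]{WY}.) If $\beta$ is a Brownian motion, the reflected Brownian motion $U=\mathcal S(U_0+\sigma\beta)$ is a Markov process whose transition semigroup is the Neumann heat semigroup $e^{\nu t\Delta}$. For $t>0$ its kernel is symmetric and continuous on $\overline D\times\overline D$.

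\smallskip
By (H), each $\phi_k$ is continuous on $\overline D$. Also, if $U_0$ has density $\rho_0$, then $U_t$ has a density bounded by $\norm{\rho_0}_\infty$.

\section{The linear SDE and PDE}\label{sec:linear}

Since $\rho$ is given, $b=F\ast\rho$ is a known bounded vector field, and no nonlinear equation has to be solved. We only check, by standard arguments, that reflected diffusions with this drift have density $\rho_t$. Let $U=\mathcal S(U_0+\sigma\beta)$, where $U_0$ has density $\rho_0$, and set
\[
\cE_t=\exp\Big(\frac1\sigma\int_0^tb_s(U_s)\cdot{\rm d}\beta_s-\frac1{2\sigma^2}\int_0^t|b_s(U_s)|^2\dd s\Big)\,.
\]

\begin{proposition}\label{linear}
Let $\rho$ be a weak solution to \eqref{PDE} and let $t\in[0,T]$.

\noindent(a) For every bounded measurable $f$, we have $\rho_t(f)=\EE[\cE_tf(U_t)]$.

\noindent(b) Suppose that $Y^1,\dots,Y^\ell$ are adapted and satisfy
\begin{equation}\label{SDE}
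Y^i=\mathcal S\Big(Y^i_0+\int_0^\cdot b_s(Y^i_s)\dd s+\sigma\widetilde B^i\Big)\qquad\text{on }[0,T]\,,
\end{equation}
where $(\widetilde B^i)_i$ is a Brownian motion in $\R^{d\ell}$ and the $Y^i_0$ are i.i.d.\ with density $\rho_0$. Then $Y^1_t,\dots,Y^\ell_t$ are i.i.d.\ with density $\rho_t$.

\noindent(c) There is $c=c(D,\nu,p)>0$ such that $\norm{\rho_t}_p\le2\norm{\rho_0}_\infty^{1/p'}$ if $t\le c\norm{\rho_0}_\infty^{-2}$.
\end{proposition}

\begin{proof}
(a). Put $q_t(f)=\EE[\cE_tf(U_t)]$. By H\"older's inequality and (H), $|q_t(f)|\le(\EE\cE_t^p)^{1/p}\norm{\rho_0}_\infty^{1/p'}\norm f_{p'}$. Now $\cE_t^p$ is an exponential martingale times $\exp\big(\frac{p(p-1)}{4\nu}\int_0^t|b_s(U_s)|^2\dd s\big)$. So $q_t$ is a probability density with
\begin{equation}\label{Lp}
\norm{q_t}_p\le\norm{\rho_0}_\infty^{1/p'}\exp\Big(\frac{p-1}{4\nu}\int_0^t\sup_{\overline D}|b_s|^2\dd s\Big)\,.
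\end{equation}
In particular, $q_t$ is bounded in $L^2(D)$.

By (H), $G_t=e^{\nu\lambda_kt}\phi_k(U_t)$ is a bounded continuous martingale on $[0,T]$. Its bracket with $\cE$ is absolutely continuous, because the bracket of $\cE$ is. On the open set of times at which $U_t\in D$, there is no reflection and $\phi_k$ is smooth near $U_t$, so It\^o's formula gives
\[
{\rm d}\langle\cE,G\rangle_t=e^{\nu\lambda_kt}\,\cE_t\,(b_t\cdot\nabla\phi_k)(U_t)\dd t\,.
\]
The remaining times almost surely form a null set, since $U_t$ has a density. Therefore the identity $\EE[\cE_tG_t]=\EE G_0+\EE\langle\cE,G\rangle_t$ reads
\begin{equation}\label{mild}
e^{\nu\lambda_kt}q_t(\phi_k)=\rho_0(\phi_k)+\int_0^te^{\nu\lambda_ks}q_s(b_s\cdot\nabla\phi_k)\dd s\,.
\end{equation}
So far we have used only that $b$ is bounded.

By \eqref{weakform}, $\rho$ also satisfies \eqref{mild}. Hence $w=q-\rho$ has $w_t(\phi_0)=0$, and the Cauchy-Schwarz inequality gives
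\[
|w_t(\phi_k)|^2\le\frac1{2\nu}\int_0^t\Big|\int_Dw_sb_s\cdot\frac{\nabla\phi_k}{\sqrt{\lambda_k}}\dd x\Big|^2\dd s\,,\qquad k\ge1\,.
\]
The fields $\nabla\phi_k/\sqrt{\lambda_k}$ are orthonormal in $L^2(D;\R^d)$. Summing over $k$ with Bessel's inequality, we get $\norm{w_t}_2^2\le C\int_0^t\norm{w_s}_2^2\dd s$. Thus $w=0$.

(b). Remove all the drifts by (G). Under the new probability, $Y^i=\mathcal S(Y_0^i+\sigma\beta^i)$, where the pairs $(Y^i_0,\beta^i)$ are independent copies of $(U_0,\beta)$. The original probability has density $\prod_i\cE^i_T$, where $\cE^i$ is the functional $\cE$ of the $i$-th pair. Under the original probability the $Y^i$ are therefore independent, and (a) gives their marginals.

(c). Let $K=\norm{\rho_0}_\infty^{2/p'}$ and $y(t)=\int_0^t\norm{\rho_s}_p^2\dd s$. By (a), \eqref{Lp} and Lemma~\ref{kernel}, we have $\norm{\rho_t}_p^2\le Ke^{C_0y(t)}$ with $C_0=C_0(D,\nu,p)$. Integrating $y'e^{-C_0y}\le K$ gives $e^{-C_0y(t)}\ge1-C_0Kt$. So $\norm{\rho_t}_p^2\le4K$ for $t\le3/(4C_0K)$. Finally $K\le|D|^{2/p}\norm{\rho_0}_\infty^2$, because $\norm{\rho_0}_\infty\ge1/|D|$.
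\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

The last assertion of Theorem~\ref{main} is Proposition~\ref{linear}(c), so it remains to prove \eqref{rate}. As $D$ is bounded, we may assume $\kappa\le1$.

\subsection{The weighted particle system}
Define the drift error of the $i$-th particle by
\[
\sigma\theta^i_t=\frac1{N-1}\sum_{j\ne i}F_\eps(X^i_t-X^j_t)-b_t(X^i_t)\,.
\]
It is bounded for each fixed $\eps$. The weights and the weighted empirical measure are
\[
Z^i_t=\exp\Big(-\int_0^t\theta^i_s\cdot{\rm d}B^i_s-\frac12\int_0^t|\theta^i_s|^2\dd s\Big)\,,\qquad
\widetilde\mu_t=\frac1N\sum_{i=1}^NZ^i_t\,\delta_{X^i_t}\,.
\]
We measure the distance of the weights from $1$, and stop when it becomes large:
\[
V^i_t=Z^i_t-\frac1{Z^i_t}\,,\qquad
a_t=\Big(\kappa^p+\frac1N\sum_{i=1}^N|V^i_t|^p\Big)^{1/p},\qquad
\tau=T\wedge\inf\{t:a_t\ge2\}\,.
\]
The process $a$ is continuous and $a_0=\kappa\le 1$, so $\kappa\le a_t\le2$ on $[0,\tau]$. Since $|z-1/z|=|z-1|(1+1/z)$ for $z>0$, the two cases $z\ge1$ and $z<1$ give
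\begin{equation}\label{elem}
Z^i_t\le1+|V^i_t|\,,\qquad |1-Z^i_t|\le|V^i_t|\,(Z^i_t)^{1/p'}\,.
\end{equation}

The first lemma is a law of large numbers for the weighted particles.

\begin{lem}\label{LLN}
Let $\eta_t=\norm{J_\eps\ast(\widetilde\mu_t-\rho_t)}_\infty$. Then $\EE[\one_{\{t\le\tau\}}\eta_t^2]\le C\kappa^2$ for every $t\in[0,T]$.
\end{lem}

\begin{proof}
Fix $t$ and let $S=t\wedge\tau$. For $I\subset\{1,\dots,N\}$ put
\[
\PP_I=\prod_{i\in I}Z^i_T\,\prod_{i\notin I}\frac{Z^i_T}{Z^i_S}\ \PP\,,\qquad\text{so that}\qquad \PP_I=\prod_{i\in I}Z^i_S\ \PP_\emptyset\,.
\]
This is the change of measure (G) with $h^i_s=-\theta^i_s$ for $i\in I$ and $h^i_s=-\theta^i_s\one_{\{s>S\}}$ for $i\notin I$. It gives the drift $b$ to the particles in $I$ from time $0$, and to the others from time $S$. By optional stopping, $\PP_I=\PP$ on $\cF_0$ and $\PP_\emptyset=\PP$ on $\cF_S$. Under $\PP_I$ the particles in $I$ solve \eqref{SDE} with $\widetilde B^i=B^i+\int_0^\cdot\theta^i_s\dd s$. By Proposition~\ref{linear}(b), their positions at time $t$ are i.i.d.\ with density $\rho_t$.

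Let $g$ be a continuous complex function with $|g|\le1$, and let $\zeta^i=Z^i_S\,g(X^i_t)$. Taking $I=\{i\}$ and $I=\{i,j\}$, we find
\[
\EE_\emptyset[\zeta^i]=\rho_t(g)\,,\qquad \EE_\emptyset\big[\zeta^i\,\overline{\zeta^j}\big]=|\rho_t(g)|^2\quad(i\ne j)\,.
\]
Thus the $\zeta^i$ are uncorrelated under $\PP_\emptyset$. By \eqref{elem}, $\frac1N\sum_i|\zeta^i|^2\le(1+a_S)^2\le9$. On $\{t\le\tau\}$ we have $S=t$ and $\frac1N\sum_i\zeta^i=\widetilde\mu_t(g)$. The variable $\one_{\{t\le\tau\}}|\widetilde\mu_t(g)-\rho_t(g)|^2$ is $\cF_S$-measurable, so
\[
\EE\big[\one_{\{t\le\tau\}}|\widetilde\mu_t(g)-\rho_t(g)|^2\big]\le\EE_\emptyset\Big|\frac1N\sum_i\zeta^i-\rho_t(g)\Big|^2\le\frac9N\,.
\]

We finish as one does for an i.i.d.\ sample (see for example \cite[Lemma 3.1]{HYCZ}). With $g_\xi(x)=e^{-2\pi\mathrm i\xi\cdot x}$ and $\widehat J(\xi)=\int Jg_\xi\dd x$, Fourier inversion gives
\[
\eta_t\le\int_{\R^d}|\widehat J(\eps\xi)|\,|\widetilde\mu_t(g_\xi)-\rho_t(g_\xi)|\dd\xi\,.
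\]
By Minkowski's inequality, $\big(\EE[\one_{\{t\le\tau\}}\eta_t^2]\big)^{1/2}\le3\norm{\widehat J}_1\,\eps^{-d}N^{-1/2}\le C\kappa$.
\end{proof}

The second lemma removes the weights. It holds path by path.

\begin{lem}\label{holder}
Let $u_t=J_\eps\ast(\mu_t-\rho_t)$. For $t\le\tau$,
\[
\norm{u_t}_{p/2}+\max_i|\theta^i_t|\le C(a_t+\eta_t)\,.
\]
\end{lem}

\begin{proof}
Let $H(x)=\big(\frac1N\sum_i|V^i_t|^pJ_\eps(x-X^i_t)\big)^{1/p}$. This function vanishes outside $D_1$, as does $u_t$, and $\norm H_p\le a_t$. By \eqref{elem} and H\"older's inequality for the sum over $i$,
\[
|J_\eps\ast(\mu_t-\widetilde\mu_t)|\le\frac1N\sum_i|V^i_t|\,(Z^i_t)^{1/p'}J_\eps(\cdot-X^i_t)\le H\,(J_\eps\ast\widetilde\mu_t)^{1/p'}\le H\,(1+J_\eps\ast\rho_t+\eta_t)\,.
\]
Hence $|u_t|\le H(1+J_\eps\ast\rho_t+\eta_t)+\eta_t$. Since $\norm{J_\eps\ast\rho_t}_p\le M$ and $a_t\le2$, H\"older's inequality on $D_1$ yields
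\[
\norm{u_t}_{p/2}\le Ca_t(1+M+\eta_t)+C\eta_t\le C(a_t+\eta_t)\,.
\]

The average of $F_\eps(X^i_t-X^j_t)$ over $j\ne i$ differs from the average over all $j$, which is $F_\eps\ast\mu_t(X^i_t)$, by at most $2\norm{F_\eps}_\infty/N$. Moreover,
\[
F_\eps\ast\mu_t-b_t=F\ast u_t+(F_\eps-F)\ast\rho_t\,.
\]
Lemma~\ref{kernel} now gives $|\theta^i_t|\le C\big(\norm{u_t}_{p/2}+\eps^{1-d/p}+\eps^{1-d}/N\big)$. The last two terms add up to at most $\kappa\le a_t$.
\end{proof}

\subsection{Control of the weights and the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi(z)=v^p$, where $v=z-1/z$ and $z>0$. Since $p$ is even and $v^2+4=(z+1/z)^2$,
\[
z^2\psi''(z)=p\,v^{p-2}\big[(p-1)(v^2+4)+2(z^{-2}-1)\big]\le p(p+1)(v^p+4v^{p-2})\,.
\]
We have $a_t^p=\kappa^p+\frac1N\sum_i\psi(Z^i_t)$ and ${\rm d}Z^i_t=-Z^i_t\,\theta^i_t\cdot{\rm d}B^i_t$. By It\^o's formula and Jensen's inequality, the drift of $a_t^p$ on $[0,\tau]$ is
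\[
\frac1{2N}\sum_i(Z^i_t)^2\psi''(Z^i_t)|\theta^i_t|^2\le\frac{p(p+1)}2\,(a_t^p+4a_t^{p-2})\max_i|\theta^i_t|^2\le4p(p+1)\,a_t^{p-2}\max_i|\theta^i_t|^2\,.
\]
The function $x\mapsto x^{2/p}$ is smooth, increasing and concave on $[\kappa^p,\infty)$. So the drift of $a_t^2$ is at most $8(p+1)\max_i|\theta^i_t|^2$. The stochastic integrals have mean zero, because the $Z^i$ and $1/Z^i$ are bounded on $[0,\tau]$ for fixed $N$. Lemmas~\ref{holder} and~\ref{LLN} therefore give
\[
\EE[a_{t\wedge\tau}^2]\le\kappa^2+C\int_0^t\EE\big[\one_{\{s\le\tau\}}(a_s^2+\eta_s^2)\big]\dd s\le C\kappa^2+C\int_0^t\EE[a_{s\wedge\tau}^2]\dd s\,.
\]
By Gronwall's inequality, $\EE[a_{t\wedge\tau}^2]\le C\kappa^2$ for all $t\le T$. Since $a_\tau=2$ on $\{\tau<T\}$, we also have $\PP(\tau<T)\le C\kappa^2$.

We always have $\norm{u_t}_1\le2$ and $\norm{u_t}_1\le C\norm{u_t}_{p/2}$. Using the two lemmas once more,
\[
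\EE\norm{u_t}_1\le C\,\EE\big[\one_{\{t\le\tau\}}(a_t+\eta_t)\big]+2\,\PP(\tau<T)\le C\kappa\,.
\]
Convolution with $J_\eps$ moves a probability measure by at most $\eps$ in $W_2$. To transport $J_\eps\ast\mu_t$ to $J_\eps\ast\rho_t$, we leave their common mass in place and move the remaining mass $\frac12\norm{u_t}_1$ within $D_1$. Hence
\[
\EE\big[W_2(\mu_t,\rho_t)\big]\le2\eps+\operatorname{diam}(D_1)\,\big(\EE\norm{u_t}_1\big)^{1/2}\le C\sqrt\kappa\,,
\]
because $\eps\le\kappa\le1$. This is \eqref{rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH1} R.~F. Bass and P.~Hsu, \textit{The semimartingale structure of reflecting Brownian motion}, Proc. Amer. Math. Soc. \textbf{108} (1990), 1007--1010.

\bibitem{BH2} R.~F. Bass and P.~Hsu, \textit{Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains}, Ann. Probab. \textbf{19} (1991), 486--508.

\bibitem{BJW} D.~Bresch, P.-E. Jabin and Z.~Wang, \textit{On mean field limit and quantitative estimates with a large class of singular kernels: application to the Patlak-Keller-Segel model}, arXiv:1906.04093.

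\bibitem{CP} A.~Ca\~nizares Garc\'ia and P.~Pickl, \textit{Microscopic derivation of the Keller-Segel equation in the sub-critical regime}, preprint, 2017.

\bibitem{CRT} N.~Cazacu, A.~Richard and M.~Toma\v{s}evi\'c, \textit{Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates}, arXiv:2610.15852.

\bibitem{CS} Y.-P. Choi and S.~Salem, \textit{Propagation of chaos for aggregation equations with no-flux boundary conditions and sharp sensing zones}, Math. Models Methods Appl. Sci. \textbf{28} (2018), 223--258.

\bibitem{RST} G.~dos Reis, G.~Smith and P.~Tankov, \textit{Importance sampling for McKean-Vlasov SDEs}, arXiv:1803.09320.

\bibitem{FHS} R.~C. Fetecau, H.~Huang and W.~Sun, \textit{Propagation of chaos for the Keller-Segel equation over bounded domains}, arXiv:1802.09668.

\bibitem{FG} N.~Fournier and A.~Guillin, \textit{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields \textbf{162} (2015), 707--738.

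\bibitem{FJ} N.~Fournier and B.~Jourdain, \textit{Stochastic particle approximation of the Keller-Segel equation and two-dimensional generalization of Bessel processes}, Ann. Appl. Probab. \textbf{27} (2017), 2807--2861.

\bibitem{HRZ} Z.~Hao, M.~R\"ockner and X.~Zhang, \textit{Strong convergence of propagation of chaos for McKean-Vlasov SDEs with singular interactions}, arXiv:2204.07952.

\bibitem{HYCZ} J.~Hu, Y.~Yang, L.~Chen and Z.~Zhang, \textit{Quantitative propagation of chaos for the parabolic-parabolic Keller-Segel system with an algebraic time cutoff}, arXiv:2612.30574.

\bibitem{Ja} J.-F. Jabir, \textit{Rate of propagation of chaos for diffusive stochastic particle systems via Girsanov transformation}, arXiv:1907.09096.

\bibitem{JTT} J.-F. Jabir, D.~Talay and M.~Toma\v{s}evi\'c, \textit{Mean-field limit of a particle approximation of the one-dimensional parabolic-parabolic Keller-Segel model without smoothing}, Electron. Commun. Probab. \textbf{23} (2018).

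\bibitem{KS} E.~F. Keller and L.~A. Segel, \textit{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{KX} T.~G. Kurtz and J.~Xiong, \textit{Particle representations for a class of nonlinear SPDEs}, Stochastic Process. Appl. \textbf{83} (1999), 103--126.

\bibitem{La} D.~Lacker, \textit{On a strong form of propagation of chaos for McKean-Vlasov equations}, arXiv:1805.04476.

\bibitem{LY} J.-G. Liu and R.~Yang, \textit{A random particle blob method for the Keller-Segel equation and convergence analysis}, Math. Comp. \textbf{86} (2017), 725--745.

\bibitem{Oe} K.~Oelschl\"ager, \textit{A law of large numbers for moderately interacting diffusion processes}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 279--322.

\bibitem{ORT} C.~Olivera, A.~Richard and M.~Toma\v{s}evi\'c, \textit{Quantitative particle approximation of nonlinear Fokker-Planck equations with singular kernel}, arXiv:2011.00537.

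\bibitem{Sz} A.-S. Sznitman, \textit{Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated}, J. Funct. Anal. \textbf{56} (1984), 311--336.

\bibitem{Ta} H.~Tanaka, \textit{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. \textbf{9} (1979), 163--177.

\bibitem{To} M.~Toma\v{s}evi\'c, \textit{Propagation of chaos for stochastic particle systems with singular mean-field interaction of $L^q$-$L^p$ type}, arXiv:2307.09024.

\bibitem{WY} F.-Y. Wang and L.~Yan, \textit{Gradient estimate on the Neumann semigroup and applications}, arXiv:1009.1965.

\end{thebibliography}
\end{document}
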